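\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\tE}{\widetilde E}
\newcommand{\hE}{\widehat E}
\newcommand{\tpi}{\widetilde\pi}
\newcommand{\tu}{\widetilde u}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\fib}{\mathrm{fib}}

\begin{document}
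\title[Symmetric imprimitivity on $L^p$-spaces]{$L^p$ Symmetric Imprimitivity for Locally Compact Groups, with and without Approximate Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1\le p<\infty$, we extend the full and reduced $L^p$ symmetric imprimitivity theorems from countable discrete groups to all locally compact groups, and we determine when the contractive approximate identity of the coefficient algebra can be dispensed with. No approximate identity is needed for $p=1$, nor for the reduced crossed products at $p=2$. In every other case the theorem fails for an $L^p$-operator algebra isomorphic to $c_0$. It holds for every $p$ and every nondegenerate coefficient algebra if one uses only representations fibered over the orbit spaces. When there is a contractive approximate identity and $p>1$, the Morita equivalences are $p$-strong.
\end{abstract}

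\maketitle

\section{Introduction}

Suppose that locally compact groups $G$ and $H$ have commuting free and proper actions on a space $Z$, and commuting actions $\alpha$ and $\beta$ on a $C^*$-algebra $A$. Raeburn \cite{Raeburn} proved that inducing along one group and then taking the crossed product by the other gives Morita equivalent algebras. The reduced version is due to Quigg and Spielberg \cite{QS}. This paper concerns the corresponding assertions for $L^p$-operator crossed products:
\begin{align}
 F^p\bigl(G,\Ind_H^Z(A,\beta),\sigma\bigr)&\sim_M F^p\bigl(H,\Ind_G^Z(A,\alpha),\tau\bigr),\tag{F}\label{F}\\
 F^p_{\red}\bigl(G,\Ind_H^Z(A,\beta),\sigma\bigr)&\sim_M F^p_{\red}\bigl(H,\Ind_G^Z(A,\alpha),\tau\bigr).\tag{R}\label{R}
\end{align}

These crossed products were defined by Phillips \cite{Phillips}. Paravicini \cite{Paravicini} had earlier obtained equivalence theorems for unconditional completions, a class to which they generally do not belong. Chung, Delf\'in and Wang \cite{CDW} showed that equivalent \'etale groupoids have Morita equivalent $L^p$-operator algebras. Chung and Zhang \cite{CZ} refined this to a $p$-strong equivalence for $1<p<\infty$. The closest result to ours is that of Chung \cite[Theorem~A]{Chung}. It gives \eqref{F} and \eqref{R} when $G$ and $H$ are countable and discrete, $Z$ is second countable, and $A$ has a contractive two-sided approximate identity and a nondegenerate isometric representation on a $\sigma$-finite $L^p$-space. Chung leaves open whether the approximate identity hypothesis is optimal.

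The proof in \cite{Chung} dilates a representation along countably many open bisections, which are unavailable for nondiscrete groups. We instead lift a representation from $Z/H$ to $Z$ and then pass to $G$-invariant local vectors. This is an $L^p$ form of Mackey's induction by equivariant functions. It requires only that the representation be \emph{fibered}, that is, compatible with a contractive action of $C_0(Z/H)$.

A contractive approximate identity makes every nondegenerate contractive representation fibered. Without one, the outcome depends on the geometry of $L^p$. At $p=2$ an invariant mean, and at $p=1$ Grothendieck's theorem, allow a regular representation to be replaced by fibered ones. For other $p$, complemented Hilbertian subspaces obstruct such a replacement. For full crossed products at $p=2$, nonunitarizable group representations do so.

Our \emph{standing hypotheses} are as follows. The groups $G$ and $H$ are locally compact. They have commuting free and proper actions on a locally compact Hausdorff space $Z$, with $G$ on the left and $H$ on the right. The Banach algebra $A$ is nondegenerate, meaning that products span a dense subspace. Finally, $\alpha$ and $\beta$ are commuting strongly continuous actions of $G$ and $H$ on $A$ by isometric automorphisms. There are no countability assumptions.

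\begin{thmA}
Assume the standing hypotheses, and let $1\le p<\infty$.
\begin{enumerate}
\item If $A$ has a contractive left approximate identity, then \eqref{F} and \eqref{R} hold. If it is two-sided and $p>1$, both equivalences are $p$-strong in the sense of \cite{CZ}.
\item With no approximate identity assumed, \eqref{F} and \eqref{R} hold for $p=1$, and \eqref{R} holds for $p=2$.
\item With no approximate identity assumed, \eqref{F} and \eqref{R} hold for every $p$ if the crossed products are defined by fibered representations only.
\end{enumerate}
\end{thmA}

The list of cases in (2) is complete, even among algebras with a bounded approximate identity.

\begin{thmB}
For $1<p<\infty$ and $\gamma>1$ there is a Banach algebra $A_\gamma$, isomorphic to $c_0$, with an approximate identity bounded by $\gamma$ and a nondegenerate isometric representation on $\ell^p$, such that the following hold for $A=A_\gamma$ with trivial $\alpha$ and $\beta$.
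\begin{enumerate}
\item If $p\ne2$ and $\gamma$ is large enough, then \eqref{F} and \eqref{R} both fail for certain countable discrete abelian groups $G,H$ and a countable space $Z$.
\item If $p=2$, then for every $\gamma>1$ assertion \eqref{F} fails for a certain Lie group $Z=G$ and discrete subgroup $H$.
\end{enumerate}
\end{thmB}

Failure means that no Morita equivalence exists, whatever the bimodules. The example in (1) satisfies every hypothesis of \cite[Theorem~A]{Chung} except contractivity of the approximate identity. The example in (2) uses a nondiscrete group; we do not decide whether \eqref{F} can fail at $p=2$ with both groups discrete.

\subsection{Conventions and preliminaries}

Scalars are complex, and $q$ is the exponent conjugate to $p$. An \emph{$L^p$-space} is a Banach space isometric to some $L^p(\mu)$; see Remark~\ref{rem:sigma} for the $\sigma$-finite convention. Haar measures are left invariant, and the modular function satisfies
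\[
 \int F(gt)\,dg=\Delta(t)^{-1}\int F(g)\,dg,\qquad \int F(g^{-1})\Delta(g)^{-1}\,dg=\int F(g)\,dg .
\]
In spaces of compactly supported functions, density and continuity refer to uniform convergence with supports in a fixed compact set.

Morita equivalence has the same meaning as in \cite{Chung}. Thus $\fB\sim_M\fC$ if there are Banach bimodules ${}_\fB\mathfrak M_\fC$ and ${}_\fC\mathfrak N_\fB$ with contractive pairings $\mathfrak M\times\mathfrak N\to\fB$ and $\mathfrak N\times\mathfrak M\to\fC$, such that $\left(\begin{smallmatrix}\fB&\mathfrak M\\ \mathfrak N&\fC\end{smallmatrix}\right)$ is an associative algebra and each pairing and each module action has range with dense span.

Let $\sigma$ be an isometric action of $G$ on a Banach algebra $B$. A \emph{covariant representation} $(\pi,U)$ consists of a nondegenerate contractive representation $\pi$ of $B$ on an $L^p$-space $E$ and a strongly continuous isometric representation $U$ of $G$ on $E$, with $U_g\pi(b)=\pi(\sigma_gb)U_g$. Every nondegenerate contractive $\pi$ induces a \emph{regular} covariant representation on $L^p(G,E)$, in which $G$ acts by left translation and $b$ acts at $s\in G$ by $\pi(\sigma_{s^{-1}}b)$. The algebras $F^p(G,B,\sigma)$ and $F^p_{\red}(G,B,\sigma)$ are the Hausdorff completions of $C_c(G,B)$ for $\sup\|\int\pi(f(g))U_g\,dg\|$, taken over all covariant representations and over the regular ones, respectively. The same representations define their matrix norms.

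An \emph{$L^p$-module} over a locally compact Hausdorff space $T$ is an $L^p$-space with a nondegenerate contractive action of $C_0(T)$.

\begin{lem}\label{lem:module}
Every $L^p$-module $E$ over $T$ has the form $\bigoplus^p_\iota L^p(\Omega_\iota,\mu_\iota)$, where each $\mu_\iota$ is a finite Radon measure on a locally compact Hausdorff space, and $\varphi\in C_0(T)$ acts as multiplication by $\varphi\circ\kappa$ for a continuous map $\kappa:\bigsqcup\Omega_\iota\to T$.
\end{lem}

\begin{proof}
For $p=2$ the action is a $*$-representation, and we decompose it into cyclic ones. For $p\neq2$, write $E=\bigoplus^pL^p(\mu_\iota)$ with finite measures. A nondegenerate contractive representation of $C_0(T)$ on such a space acts by multiplication operators \cite[Theorem~2.13]{BKM}. Realize $\mu_\iota$ on the Gelfand spectrum $\Omega_\iota$ of $L^\infty(\mu_\iota)$. The homomorphism $C_0(T)\to C(\Omega_\iota)$ comes from a continuous map $\Omega_\iota\to T\cup\{\infty\}$. By nondegeneracy the closed set over $\infty$ is null, and we delete it.
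\end{proof}

Hence $C_b(T)$ acts on $E$, and each $\xi\in E$ determines a finite Radon measure $\mu_\xi$ on $T$ with
\begin{equation}\label{eq:measure}
 \|\varphi\xi\|^p=\int_T|\varphi|^p\,d\mu_\xi\qquad(\varphi\in C_b(T)).
\end{equation}
If $p>1$, then $E^*$ is an $L^q$-module over $T$.

\section{The induced algebras and the linking algebra}

The standing hypotheses are in force from now on. Put $X=Z/H$ and $Y=G\backslash Z$, and regard functions on $X$ or $Y$ as functions on $Z$. For $n:Z\to A$ let
\[
 (\sigma_gn)(z)=\alpha_g(n(g^{-1}z)),\qquad(\tau_hn)(z)=\beta_h(n(zh)).
\]
We use the same symbols for the translations of scalar functions. The algebra $B_X=\Ind_H^Z(A,\beta)$ consists of the $\tau$-invariant $d\in C_b(Z,A)$ with $\|d(\cdot)\|\in C_0(X)$. The algebra $B_Y=\Ind_G^Z(A,\alpha)$ is defined likewise from $\sigma$ and $Y$. The setting is symmetric under $(G,\sigma,X)\leftrightarrow(H,\tau,Y)$, and we use the mirror image of each definition and result freely.

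For compactly supported continuous $n$ put $I_H(n)=\int_H\tau_hn\,dh$. By properness, $I_H$ maps $C_c(Z,A)$ continuously into $B_X$ and $C_c(Z)$ into $C_c(X)$. It commutes with $\sigma$, and $I_H(\tau_hn)=\Delta_H(h)^{-1}I_H(n)$. For $\phi\in C_c(Z)$ set
\[
 |\phi|_{H,r}=\|I_H(|\phi|^r)\|_\infty^{1/r}\quad(r<\infty),\qquad|\phi|_{H,\infty}=\|\phi\|_\infty .
\]
An \emph{$H$-cutoff} is a function $0\le c\in C_c(Z)$ with $I_Hc\le1$. For each compact $Q\subseteq X$ there is one with $I_Hc=1$ on $Q$: take $c=\phi/\max(1,I_H\phi)$, where $\phi\ge0$ and $I_H\phi\ge1$ on $Q$. Since $I_H(cd)=I_H(c)d$ for $d\in B_X$, the range of $I_H$ is dense in $B_X$. It follows that $\sigma$ is strongly continuous on $B_X$.

A nondegenerate contractive representation $\pi$ of $B_X$ on an $L^p$-space $E$ is \emph{fibered} if $C_0(X)$ acts contractively on $E$ with
\[
 \varphi\,\pi(d)\xi=\pi(\varphi d)\xi\qquad(\varphi\in C_0(X),\ d\in B_X,\ \xi\in E).
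\]
By nondegeneracy, $E$ is then an $L^p$-module over $X$, the action commutes with $\pi$, and $U_g\varphi=\sigma_g(\varphi)U_g$ whenever $(\pi,U)$ is covariant. The regular representation induced by a fibered $\pi$ is fibered. Theorem~A(3) refers to the crossed products in which $\pi$ is required to be fibered.

\begin{lem}\label{lem:induced}
\begin{enumerate}
\item Evaluation at any $z\in Z$ maps the unit ball of $B_X$ onto a dense subset of the unit ball of $A$.
\item $B_X$ is nondegenerate, and the products $\phi d$ with $\phi\in C_c(Z)$ and $d\in B_X$ span a dense subspace of $C_c(Z,A)$.
\item If $A$ has a contractive left approximate identity, every nondegenerate contractive representation of $B_X$ on an $L^p$-space is fibered.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $a\in A$, and let $c$ be an $H$-cutoff supported near $z$ with $I_Hc(z)=1$. Then $d=I_H(ca)$ has norm at most $\|a\|$, and $d(z)=\int c(zh)\beta_h(a)\,dh$. Freeness and properness make $h\mapsto zh$ a topological embedding. Hence $d(z)\to a$ as the support of $c$ shrinks to $z$.

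(2) By partitions of unity, a $C_c(X)$-submodule of $B_X$, or a $C_c(Z)$-submodule of $C_c(Z,A)$, is dense once its values at each point are dense in $A$. Now apply (1).

(3) Fix $d_1,\dots,d_r\in B_X$ and $\varepsilon>0$. By (1), each point of $X$ has a neighborhood on which $\|(ud_j-d_j)(\cdot)\|<\varepsilon$ for all $j$, for some $u$ in the unit ball of $B_X$. Glue these by a partition of unity over the compact set where $\max_j\|d_j(\cdot)\|\ge\varepsilon$. This yields a contractive left approximate identity $(u_\lambda)$ for $B_X$. The formula $\varphi\xi=\lim\pi(\varphi u_\lambda)\xi$ defines the required action.
\end{proof}

Let $\cB\subseteq C_c(G,B_X)$ be the convolution algebra of functions with compact support in $G\times X$, and let $\cC\subseteq C_c(H,B_Y)$ be its mirror image. Let $\cM$ and $\cN$ be two copies of $C_c(Z,A)$. For $f\in\cB$, $m\in\cM$ and $n\in\cN$ define
\begin{gather*}
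 f*m=\int_Gf(g)\,\sigma_g(m)\,dg\in\cM,\qquad n*f=\int_G\sigma_g\bigl(nf(g^{-1})\bigr)\,dg\in\cN,\\
 (m*n)(g)=I_H\bigl(m\,\sigma_g(n)\bigr),\qquad m*n\in\cB .
\end{gather*}
The mirror formulas define $k*n\in\cN$, $m*k\in\cM$ and $n*m\in\cC$, where $k\in\cC$. All these products are separately continuous. They make
\[
 \cL=\begin{pmatrix}\cB&\cM\\ \cN&\cC\end{pmatrix}
\]
the convolution algebra of the linking groupoid, with the Haar system of \cite{SW}. To check associativity directly, attach kernels on $G\sqcup H$ to the elements of $\cL$:
\begin{align*}
 K_f(s,t)&=\sigma_s(f(s^{-1}t)),& K_m(s,h)&=\sigma_s\tau_hm,\\
 K_n(h,t)&=\tau_h\sigma_tn,& K_k(h,h')&=\tau_h(k(h^{-1}h')).
\end{align*}
This assignment is injective. By left invariance it turns each product into composition of kernels. Evaluated at a point of $Z$, the kernels are continuous and properly supported, so composition is associative by Fubini's theorem.

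For a covariant representation $(\pi,U)$ of $(G,B_X)$ we write
\[
 u_g=\Delta_G(g)^{-1/p}U_g,\qquad \Pi(f)=\int_G\pi(f(g))u_g\,dg,
\]
and call $\Pi$ its \emph{integrated form}. Multiplication by $\Delta_G^{-1/p}$ is an automorphism of $\cB$, and $\cB$ is $L^1$-dense in $C_c(G,B_X)$. We may therefore define all the crossed products by the seminorms $\sup\|\Pi(f)\|$ on $\cB$. For the regular representation induced by $\pi$, the isometry $\xi(s)\mapsto\Delta_G(s)^{-1/p}\xi(s^{-1})$ transforms $\Pi$ into
\begin{equation}\label{eq:regular}
 (\Lambda_\pi(f)\xi)(s)=\int_G\pi(K_f(s,t))\xi(t)\,dt .
\end{equation}
Write $\|f\|_{\red}=\sup_\pi\|\Lambda_\pi(f)\|$, and let $\|f\|_{\red}^{\fib}$ be the supremum over fibered $\pi$.

\begin{prop}[Transfer criterion]\label{prop:criterion}
Give $\cB$ and $\cC$ their full or reduced seminorms, fibered or not, and let $\fB$ and $\fC$ be the Hausdorff completions. Suppose that $\cM_0\subseteq\cM$ and $\cN_0\subseteq\cN$ have dense span, and that there is $w:\cM_0\sqcup\cN_0\to(0,\infty)$ with
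\begin{equation}\label{eq:transfer}
 \|m*k*n\|\le w(m)\|k\|w(n),\qquad\|n*f*m\|\le w(n)\|f\|w(m)
\end{equation}
for all $m\in\cM_0$, $n\in\cN_0$, $f\in\cB$ and $k\in\cC$. Then $\fB\sim_M\fC$.
\end{prop}

\begin{proof}
We first show that $\cM*\cN$ has dense span in $\fB$. Fix $d,d'\in B_X$ with compact support in $X$. For $F\in C_c(G\times Z)$ put $f_F(g)=I_H(F(g,\cdot))\,d\,\sigma_g(d')$. If $F(g,z)=\phi(z)\psi(g^{-1}z)$, then $f_F=(\phi d)*(\psi d')$. The map $(g,z)\mapsto(z,g^{-1}z)$ is a closed embedding, so such $F$ span a dense subspace of $C_c(G\times Z)$ by the Tietze and Stone--Weierstrass theorems. Thus every $f_F$ lies in the closed span of $\cM*\cN$. Taking $F=u\otimes c$ with a suitable cutoff $c$, we obtain all the functions
\[
 g\longmapsto u(g)\,d\,\sigma_g(d')\qquad(u\in C_c(G)).
\]
These span a dense subspace of $\fB$, by nondegeneracy of $B_X$ and a partition of unity on $G$. If $u=u_1*u_2$, the displayed function is the convolution of $g\mapsto u_1(g)d$ and $g\mapsto u_2(g)\sigma_g(d')$. So $\fB$ is nondegenerate, and likewise $\fC$.

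On the span of $\cB*\cM_0*\cC$ put
\[
 \|x\|=\inf\Bigl\{\sum_i\|f_i\|\,w(m_i)\,\|k_i\|:\ x=\sum_if_i*m_i*k_i\Bigr\},
\]
and treat the span of $\cC*\cN_0*\cB$ in the same way. The Hausdorff completions are Banach bimodules. They are nondegenerate on both sides because $\fB$ and $\fC$ are nondegenerate. By \eqref{eq:transfer} the two pairings are contractive, and associativity passes to the completions.

It remains to prove fullness. By \eqref{eq:transfer} and nondegeneracy of $\fC$, the closed span of $\cM_0*\cC*\cC*\cN_0$ contains $\cM_0*\cC*\cN_0$. By separate continuity it contains $\cM*\cC*\cN\supseteq(\cM*\cN)*(\cM*\cN)$, so it equals $\fB$. Multiplying by $\cB$ on both sides shows that the $\fB$-valued pairing is full. The other pairing is its mirror image.
\end{proof}

\section{Induction of fibered representations}

Throughout this section, $\pi$ is a fibered representation of $B_X$ on $E$.

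\subsection{Lifting to $Z$}

Realize $E$ as in Lemma~\ref{lem:module}, with $(\Omega,\mu)=\bigsqcup(\Omega_\iota,\mu_\iota)$. Give $W_\iota=\{(\omega,z)\in\Omega_\iota\times Z:\kappa(\omega)=zH\}$ the Radon measure
\[
 F\longmapsto\int_{\Omega_\iota}\int_HF(\omega,z_\omega h)\,dh\,d\mu_\iota(\omega),
\]
where $z_\omega$ is any point over $\kappa(\omega)$. The inner integral is independent of this choice and continuous in $\omega$. Then $\tE=\bigoplus^pL^p(W_\iota)$ is an $L^p$-module over $Z$. For $\phi\in C_c(Z)$ and $\xi\in E$, let $\phi\otimes\xi$ be the function $\phi(z)\xi(\omega)$. These vectors have dense span, by the Stone--Weierstrass theorem. We have
\[
 \|\phi\otimes\xi\|\le|\phi|_{H,p}\|\xi\|,\qquad\varphi\phi\otimes\xi=\phi\otimes\varphi\xi\quad(\varphi\in C_b(X)).
\]
By H\"older's inequality on $H$, the formula $T_\phi(\psi\otimes\xi)=I_H(\phi\psi)\xi$ defines an operator $T_\phi:\tE\to E$ of norm at most $|\phi|_{H,q}$.

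\begin{lem}\label{lem:amplify}
Let $g\in G$, and let $T\in B(E)$ satisfy $T\varphi=\sigma_g(\varphi)T$ for $\varphi\in C_0(X)$. Then $\phi\otimes\xi\mapsto\sigma_g\phi\otimes T\xi$ defines an operator $\sigma_g\otimes T$ on $\tE$ of norm at most $\|T\|$.
\end{lem}

\begin{proof}
Let $\eta=\sum_{j\le r}\phi_j\otimes\xi_j$. For $v\in\mathbb C^r$ put $\Phi(zH,v)=\int_H|\sum_jv_j\phi_j(zh)|^p\,dh$, so that
\[
 \|\eta\|^p=\int_\Omega\Phi\bigl(\kappa(\omega),(\xi_j(\omega))_j\bigr)\,d\mu(\omega).
\]
The function $\Phi$ is continuous and $p$-homogeneous in $v$, and it vanishes for $zH$ outside a compact set. Given $\varepsilon>0$, a partition of unity therefore provides finitely many $0\le\chi_i\in C_c(X)$ and $z_i\in Z$ with
\[
 \Bigl|\Phi(x,v)-\sum_i\chi_i(x)\Phi(z_iH,v)\Bigr|\le\varepsilon\|v\|_p^p\qquad(x\in X,\ v\in\mathbb C^r).
\]
Put $\xi^i(h)=\sum_j\phi_j(z_ih)\xi_j$. Integrating over $\Omega$ shows that $\|\eta\|^p$ is within $\varepsilon\sum\|\xi_j\|^p$ of
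\[
 \Sigma=\sum_i\int_H\|\chi_i^{1/p}\xi^i(h)\|^p\,dh .
\]
Replacing each $\phi_j$ by $\sigma_g\phi_j$ replaces $\Phi(x,v)$ by $\Phi(g^{-1}x,v)$. Hence $\|\sum\sigma_g\phi_j\otimes T\xi_j\|^p$ is within $\varepsilon\sum\|T\xi_j\|^p$ of
\[
 \sum_i\int_H\|\sigma_g(\chi_i)^{1/p}T\xi^i(h)\|^p\,dh=\sum_i\int_H\|T\chi_i^{1/p}\xi^i(h)\|^p\,dh\le\|T\|^p\Sigma .
\]
Let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{lem:lift}
There is a contractive representation $\tpi$ of $C_b(Z,A)$ on $\tE$ with $\tpi(d)=1\otimes\pi(d)$ for $d\in B_X$, and $\tpi(\phi n)=\phi\tpi(n)=\tpi(n)\phi$ for $\phi\in C_b(Z)$. Its restriction to $B_Y$ is nondegenerate and fibered.
\end{lem}

\begin{proof}
For $\phi_j\in C_c(Z)$ and $d_j\in B_X$, put $n=\sum\phi_jd_j$ and $T=\sum\phi_j(1\otimes\pi(d_j))$. The operator $T$ commutes with $C_b(Z)$. We claim that $\|T\|\le\|n\|_\infty$.

Fix $z\in Z$ and $\varepsilon>0$. The element $d=\sum\phi_j(z)d_j$ satisfies $d(z)=n(z)$. Choose $\varphi\in C_c(X)$, equal to $1$ near $zH$, with $\|\varphi d\|\le\|n\|_\infty+\varepsilon$. Choose a neighborhood $O$ of $z$ on which $\varphi=1$ and such that $\sum_j\|d_j\|\sup_O|\phi_j-\phi_j(z)|\le\varepsilon$. For $\chi\in C_c(O)$ and $\eta\in\tE$,
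\[
 \|\chi T\eta\|\le\|(1\otimes\pi(\varphi d))\chi\eta\|+\varepsilon\|\chi\eta\|\le(\|n\|_\infty+2\varepsilon)\|\chi\eta\|.
\]
By \eqref{eq:measure}, $\mu_{T\eta}\le(\|n\|_\infty+2\varepsilon)^p\mu_\eta$ near every point, and hence globally. This proves the claim.

By Lemma~\ref{lem:induced}(2), $n\mapsto T$ extends to a nondegenerate contractive representation of $C_0(Z,A)$. Extend it to $C_b(Z,A)$ by $\tpi(n)\phi\eta=\tpi(n\psi)\phi\eta$, where $\phi,\psi\in C_c(Z)$, $0\le\psi\le1$, and $\psi=1$ on $\supp\phi$. The restriction to $B_Y$ is nondegenerate because $B_YC_c(Z)$ has dense span in $C_0(Z,A)$. It is fibered through $C_0(Y)\subseteq C_b(Z)$.
\end{proof}

Put $v_h=\tau_h\otimes1$. If $\pi$ belongs to a covariant pair $(\pi,U)$, also put $\tu_g=\sigma_g\otimes u_g$. These are commuting strongly continuous representations, and
\[
 \|v_h\eta\|^p=\Delta_H(h)^{-1}\|\eta\|^p,\qquad\|\tu_g\eta\|^p=\Delta_G(g)^{-1}\|\eta\|^p .
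\]
The second equality follows from Lemma~\ref{lem:amplify} applied to $U_g$ and $U_g^{-1}$. Conjugation by $v_h$ and $\tu_g$ implements $\tau_h$ and $\sigma_g$, both on scalar functions and under $\tpi$. From \eqref{eq:measure} we get
\begin{equation}\label{eq:average}
 \int_G\|\sigma_g(\phi)\eta\|^p\,dg=\int_ZI_G(|\phi|^p)\,d\mu_\eta=\int_G\|\phi\,\tu_g\eta\|^p\,dg .
\end{equation}
The same holds for $H$, $\tau$ and $v$. The first equality does not involve $U$, and for $p>1$ it also holds in $\tE^*$ with exponent $q$.

For $m,n\in C_c(Z,A)$ define
\[
 L(m)=T_\phi\tpi(m):\tE\to E,\qquad R(n):E\to\tE,\quad R(n)\xi=\tpi(n)(\phi\otimes\xi),
\]
where $\phi\in C_c(Z)$ equals $1$ on the relevant support. The choice of $\phi$ is immaterial. For any $\phi\in C_c(Z)$ and $m,n\in C_b(Z,A)$ we then have
\begin{equation}\label{eq:LRbound}
 \|L(\phi m)\|\le|\phi|_{H,q}\|m\|_\infty,\qquad\|R(\phi n)\|\le|\phi|_{H,p}\|n\|_\infty .
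\end{equation}
For $d\in B_X$ we have $L(\phi d)=\pi(d)T_\phi$ and $R(\phi d)\xi=\phi\otimes\pi(d)\xi$. Checking on these elements and using continuity gives, for $b\in C_b(Z,A)$,
\begin{equation}\label{eq:LR}
\begin{aligned}
 L(m)R(n)&=\pi(I_H(mn)),&\qquad\tpi(b)R(n)&=R(bn),\\
 v_hR(n)&=R(\tau_hn),&\tu_gR(n)&=R(\sigma_gn)u_g .
\end{aligned}
\end{equation}

\subsection{Descent to $Y$}

Now let $1<p<\infty$, and let $(\pi,U)$ be covariant. An \emph{invariant local vector} is a linear map $\eta:C_c(Z)\to\tE$ with
\[
 \eta(\phi\psi)=\phi\,\eta(\psi),\qquad\tu_g\eta(\phi)=\eta(\sigma_g\phi).
\]
Let $\hE$ be the space of those $\eta$ for which
\[
 \|\eta\|=\sup\{\|\eta(c^{1/p})\|:c\text{ is a $G$-cutoff}\}
\]
is finite. The evaluation $J_\phi\eta=\eta(\phi)$ has norm at most $|\phi|_{G,p}$, and it follows that $\hE$ is a Banach space. For $b\in B_Y$, $h\in H$ and $\varphi\in C_b(Y)$ define
\begin{gather*}
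 (\widehat\pi(b)\eta)(\phi)=\tpi(b)\eta(\phi),\qquad(\widehat v_h\eta)(\phi)=v_h\eta(\tau_{h^{-1}}\phi),\\
 (\varphi\eta)(\phi)=\eta(\varphi\phi).
\end{gather*}
For $\psi\in C_c(Z)$ and $\xi\in\tE$, the formula
\[
 (S_\psi\xi)(\phi)=\int_G\phi\,\tu_g(\psi\xi)\,dg
\]
defines an invariant local vector. The integrand has compact support by properness.

\begin{prop}[Descent]\label{prop:descent}
The map $S_\psi:\tE\to\hE$ has norm at most $|\psi|_{G,q}$, and the ranges of these maps have dense span. Moreover, $\hE$ is an $L^p$-space, and $(\widehat\pi,\Delta_H^{1/p}\widehat v)$ is a fibered covariant representation of $(H,B_Y)$.
\end{prop}

\begin{proof}
For a $G$-cutoff $c$ and $\xi'\in\tE^*$, H\"older's inequality and \eqref{eq:average} give
\[
 |\langle(S_\psi\xi)(c^{1/p}),\xi'\rangle|\le\int_G\|c^{1/p}\tu_g\xi\|\,\|\sigma_g(\psi)\xi'\|\,dg\le|\psi|_{G,q}\|\xi\|\,\|\xi'\|.
\]
This is the norm estimate.

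Each $\eta\in\hE$ determines a Radon measure $\mu_\eta$ on $Z$ with $\|\eta(\phi)\|^p=\int|\phi|^p\,d\mu_\eta$. Invariance gives $\int\sigma_g\phi\,d\mu_\eta=\Delta_G(g)^{-1}\int\phi\,d\mu_\eta$. Therefore
\[
 \int\phi\,I_G(\psi)\,d\mu_\eta=\int_G\Delta_G(g)^{-1}\int\sigma_{g^{-1}}(\phi)\psi\,d\mu_\eta\,dg=\int I_G(\phi)\,\psi\,d\mu_\eta .
\]
Taking $\psi$ to be a cutoff shows that $I_G\phi\mapsto\int\phi\,d\mu_\eta$ is a well-defined Radon measure $\bar\mu_\eta$ on $Y$. Its mass is $\|\eta\|^p$, and $\|\varphi\eta\|^p=\int|\varphi|^p\,d\bar\mu_\eta$ for $\varphi\in C_b(Y)$.

For each compact $Q\subseteq Y$ choose a $G$-cutoff $c_Q$ with $I_Gc_Q=1$ on $Q$. The maps $J_Q=J_{c_Q^{1/p}}$ and $S_Q=S_{c_Q^{1/q}}$ are contractions, and
\[
 (S_QJ_Q\eta)(\phi)=\int_G\eta(\phi\,\sigma_gc_Q)\,dg=\eta(\phi\,I_Gc_Q).
\]
Since $\bar\mu_\eta$ is a finite Radon measure, $S_QJ_Q\eta\to\eta$ as $Q$ increases. In particular the ranges of the $S_\psi$ have dense span.

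Let $\mathcal U$ be an ultrafilter refining the order filter on the sets $Q$. Then $J\eta=(J_Q\eta)_Q$ is an isometry of $\hE$ into the ultrapower $\tE_{\mathcal U}$, which is an $L^p$-space \cite{Heinrich}. Hence $\hE$ is reflexive. The weak limit $S((\xi_Q)_Q)=\lim_{\mathcal U}S_Q\xi_Q$ therefore defines a contraction with $SJ=1$. The range of a contractive projection on an $L^p$-space is an $L^p$-space \cite{Tzafriri,BL}. Applying this to $JS$ shows that $\hE$ is one.

The representation $\widehat\pi$ is contractive, and $\varphi\widehat\pi(b)=\widehat\pi(\varphi b)$. As $\tau_h$ permutes the $G$-cutoffs, $\Delta_H(h)^{1/p}\widehat v_h$ is an isometry. Covariance is inherited from $\tE$. Finally,
\begin{equation}\label{eq:S}
 \widehat\pi(b)S_\psi=S_\psi\tpi(b),\qquad\widehat v_hS_\psi=S_{\tau_h\psi}v_h .
\end{equation}
Together with the density just proved, these identities show that $\widehat\pi$ is nondegenerate and that $\widehat v$ is strongly continuous.
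\end{proof}

\section{Full and reduced symmetric imprimitivity}

\subsection{Factorization through the opposite corner}

\begin{prop}\label{prop:factor}
Let $\pi$ be fibered, and let $\Pi_1:\cB\to B(E_1)$ be either
\begin{itemize}
\item[(a)] the integrated form of a covariant pair $(\pi,U)$, with $1<p<\infty$; or
\item[(b)] the representation $\Lambda_\pi$, with $1\le p<\infty$.
\end{itemize}
Then there are a fibered covariant representation of $(H,B_Y)$, with integrated form $\Pi_2:\cC\to B(E_2)$, and linear maps $\sL:\cM\to B(E_2,E_1)$ and $\sR:\cN\to B(E_1,E_2)$, such that
\begin{equation}\label{eq:factor}
 \sL(m)\sR(n)=\Pi_1(m*n),\qquad\Pi_2(k)\sR(n)=\sR(k*n).
\end{equation}
For $\phi,\psi\in C_c(Z)$ and $m,n\in C_b(Z,A)$,
\begin{equation}\label{eq:bounds}
\begin{aligned}
 \|\sL(\phi\psi m)\|&\le|\phi|_{H,q}\,|\psi|_{G,p}\,\|m\|_\infty,\\
 \|\sR(\phi\psi n)\|&\le|\phi|_{G,q}\,|\psi|_{H,p}\,\|n\|_\infty .
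\end{aligned}
\end{equation}
In case \textup{(b)}, $\|\Pi_2(k)\|\le\|k\|_{\red}^{\fib}$, and the same holds for matrices over $\cC$.
\end{prop}

\begin{proof}
(a) Take $E_2=\hE$, with the representation of Proposition~\ref{prop:descent}. Put $\sL(m)=L(m)J_\chi$ and $\sR(n)=S_\chi R(n)$, where $\chi\in C_c(Z)$ equals $1$ on the relevant support. By \eqref{eq:LR},
\[
 (\sR(n)\xi)(\phi)=\int_GR(\phi\,\sigma_gn)u_g\xi\,dg .
\]
Hence $\sL(m)\sR(n)=\int\pi(I_H(m\,\sigma_gn))u_g\,dg=\Pi_1(m*n)$. By \eqref{eq:LR} and \eqref{eq:S}, we have $\widehat\pi(b)\widehat v_h\sR(n)=\sR(b\,\tau_hn)$. Integrating gives the second identity in \eqref{eq:factor}. The bounds follow from \eqref{eq:LRbound}, since $\sL(\phi\psi m)=L(\phi m)J_\psi$ and $\sR(\phi\psi n)=S_\phi R(\psi n)$.

(b) Here $E_1=L^p(G,E)$. Take $E_2=\tE$ and $\Pi_2(k)=\int\tpi(k(h))v_h\,dh$. For $\eta\in\tE$ and $\xi\in C_c(G,E)$ put
\[
 (\sL(m)\eta)(s)=L(\sigma_sm)\eta,\qquad\sR(n)\xi=\int_GR(\sigma_tn)\xi(t)\,dt .
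\]
By \eqref{eq:LRbound} and the $\sigma$-invariance of $|\cdot|_{H,r}$,
\begin{align*}
 \|(\sL(\phi\psi m)\eta)(s)\|&\le|\phi|_{H,q}\|m\|_\infty\|\sigma_s(\psi)\eta\|,\\
 |\langle\sR(\phi\psi n)\xi,\eta'\rangle|&\le|\psi|_{H,p}\|n\|_\infty\int_G\|\xi(t)\|\,\|\sigma_t(\phi)\eta'\|\,dt
\end{align*}
for $\eta'\in\tE^*$. Now \eqref{eq:average} and H\"older's inequality give \eqref{eq:bounds}. The operator $\sL(m)\sR(n)$ has kernel $\pi(I_H(\sigma_sm\,\sigma_tn))=\pi(K_{m*n}(s,t))$, so it equals $\Lambda_\pi(m*n)$. Also $\Pi_2(k)R(\sigma_tn)=R(\sigma_t(k*n))$, because $k$ takes $\sigma$-invariant values. This proves \eqref{eq:factor}.

For an $H$-cutoff $c$ define $V_c:\tE\to L^p(H,\tE)$ by $(V_c\eta)(s)=c^{1/p}v_s\eta$. By \eqref{eq:average} for $H$, we have $\|V_c\eta\|^p=\int I_Hc\,d\mu_\eta$. Thus $\sup_c\|V_c\eta\|=\|\eta\|$. Moreover,
\[
 (V_c\Pi_2(k)\eta)(s)=\int_H\tpi(\tau_s(k(h)))\,(V_c\eta)(sh)\,dh=(\Lambda_{\tpi|B_Y}(k)V_c\eta)(s).
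\]
Taking the supremum over $c$ gives $\|\Pi_2(k)\|\le\|\Lambda_{\tpi|B_Y}(k)\|$. Applying $V_c$ in each coordinate gives the matrix version.
\end{proof}

\begin{lem}\label{lem:one}
Let $p=1$. Then
\begin{equation}\label{eq:one}
 \|\Lambda_\pi(f)\|=\sup_{t\in G,\ \|\xi\|\le1}\int_G\|\pi(K_f(s,t))\xi\|\,ds .
\end{equation}
The full and reduced seminorms coincide, and so do their fibered versions.
\end{lem}

\begin{proof}
Fubini's theorem gives ``$\le$''. For ``$\ge$'', test \eqref{eq:regular} on $u\otimes\xi$, with $u$ a probability density concentrated near $t$. For a covariant pair $(\pi,U)$,
\[
 \|\Pi(f)\xi\|\le\int_G\Delta_G(g)^{-1}\|\pi(\sigma_{g^{-1}}(f(g)))\xi\|\,dg=\int_G\|\pi(K_f(s,e_G))\xi\|\,ds .
\]
So $\|\Pi(f)\|\le\|\Lambda_\pi(f)\|$.
\end{proof}

\begin{proof}[Proof of Theorem A(3) and the first assertion of Theorem A(1)]
By Lemma~\ref{lem:one}, only the reduced case needs treatment when $p=1$. By \eqref{eq:factor},
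\[
 \Pi_1(m*k*n)=\sL(m)\Pi_2(k)\sR(n).
\]
The bounds \eqref{eq:bounds} do not depend on $\Pi_1$. This gives the first inequality in \eqref{eq:transfer} for the fibered seminorms, with $\cM_0=\cM$ and $\cN_0=\cN$. The second is its mirror image, and we let $w$ be the larger of the two weights. Proposition~\ref{prop:criterion} proves (3). The first assertion of (1) then follows from Lemma~\ref{lem:induced}(3).
\end{proof}

\begin{rem}\label{rem:sigma}
In \cite{Chung} only $\sigma$-finite $L^p$-spaces are admitted. If $G$, $H$ and $Z$ are $\sigma$-compact, our constructions stay within that class. For $p=2$ there is nothing to check, since every Hilbert space is $L^2$ of a finite measure. For $p\ne2$, countably many $\Omega_\iota$ suffice and each $W_\iota$ is $\sigma$-finite. Choose $G$-cutoffs $c_i$ with $\sum_iI_Gc_i=1$. Then $\eta\mapsto(\eta(c_i^{1/p}))_i$ embeds $\hE$ isometrically in $\ell^p(\mathbb N,\tE)$. Isometries preserve disjointness for $p\ne2$, so $\hE$ is $\sigma$-finite as well. Hence Theorem~A(1) also holds with that convention, and it contains \cite[Theorem~A]{Chung}.
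\end{rem}

\subsection{The linking norm and strong equivalence}

Let $1<p<\infty$. A Morita context of nondegenerate $p$-operator bimodules with $p$-completely contractive pairings is \emph{$p$-strong} if the pairings induce complete quotient maps on the $p$-Haagerup tensor products. By \cite[Theorem~2.15]{CZ}, this holds if each of the two algebras has a contractive two-sided approximate identity of elements $\sum_im_in_i$ for which the row $(m_i)$ and the column $(n_i)$ are contractive. We construct these by an $L^p$ weighting of the classical Green--Rieffel approximate identity. For \'etale groupoids such factorizations are obtained in \cite{CZ}.

\begin{proof}[Proof of the second assertion of Theorem A(1)]
Fix the full or the reduced setting, and consider the data of Proposition~\ref{prop:factor}. The ranges of the $R(n)$ have dense span in $\tE$. Hence the ranges of the $\sR(n)$ have dense span in $E_2$.

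The $T_\phi$ separate the points of $\tE$, because the functions $T_\phi^*\xi'=\phi\otimes\xi'$ have dense span in $\tE^*$. So if $L(m)\eta=0$ for all $m$, then $\tpi(C_0(Z,A))\eta=0$. As $C_0(Z,A)$ acts nondegenerately and has a bounded approximate identity, $\eta=0$. It follows that the $\sL(m)$ separate the points of $E_2$.

We deduce that
\[
 \Psi=\begin{pmatrix}\Pi_1&\sL\\ \sR&\Pi_2\end{pmatrix}:\cL\longrightarrow B(E_1\oplus_pE_2)
\]
is a homomorphism. Indeed, the identity $\sR(n)\Pi_1(f)=\sR(n*f)$ follows from \eqref{eq:factor} after multiplying on the left by an arbitrary $\sL(m')$. The identities for $\Pi_1(f)\sL(m)$, $\sL(m)\Pi_2(k)$ and $\sR(n)\sL(m)$ then follow after multiplying on the right by an arbitrary $\sR(n')$. The defining formulas also show that $\sL$ and $\sR$ are bimodule maps for the actions of $C_b(X)$ on $E_1$ and $C_b(Y)$ on $E_2$.

Give $\cL$ and its matrix algebras the supremum seminorms over all these $\Psi$ and their mirror images. The completion is an $L^p$-operator algebra. By Proposition~\ref{prop:factor}, its diagonal corners are the two crossed products, with their matrix norms. The mirror symmetry exchanges the two bounds in \eqref{eq:bounds}, so both hold for the linking seminorm.

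Choose an $H$-cutoff $c$, a symmetric neighborhood $O$ of $e_G$, an element $a$ of the approximate identity of $A$, and $\delta>0$. By freeness and properness, we can write $c=\sum_ic_i$ with finitely many $0\le c_i\in C_c(Z)$ such that $c_i\,\sigma_g(c_i)=0$ for $g\notin O$. Put $w_i=\delta+I_Gc_i$ and
\[
 m_i=c_iw_i^{-1/p}a,\qquad n_i=c_iw_i^{-1/q}a,\qquad e=\sum_im_i*n_i .
\]
With $\varphi_i=\varepsilon+I_Hc_i\in C_b(X)$ we have
\[
 m_i=\varphi_i^{1/q}\cdot\Bigl(\frac{c_i}{\varphi_i}\Bigr)^{1/q}\Bigl(\frac{c_i}{w_i}\Bigr)^{1/p}a,\qquad
 n_i=\Bigl(\frac{c_i}{w_i}\Bigr)^{1/q}\Bigl(\frac{c_i}{\varphi_i}\Bigr)^{1/p}a\cdot\varphi_i^{1/p}.
\]
By \eqref{eq:bounds}, $\Psi(m_i)=\varphi_i^{1/q}T_i$ and $\Psi(n_i)=T_i'\varphi_i^{1/p}$ for contractions $T_i,T_i'$. By \eqref{eq:measure} and its dual, the row $(m_i)$ and the column $(n_i)$ have norms at most $\|\sum\varphi_i\|_\infty^{1/q}$ and $\|\sum\varphi_i\|_\infty^{1/p}$. Letting $\varepsilon\to0$ shows that both are contractive.

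For $m\in\cM$ and $n\in\cN$, the values $(e*m)(z)$ and $(n*e)(z)$ are the integrals over $G\times H$ of
\[
 \beta_h(a\,\alpha_g(a))\,(\sigma_gm)(z)\qquad\text{and}\qquad(\sigma_gn)(z)\,\beta_h(\alpha_g(a)\,a)
\]
against the weight $\sum_i(c_iw_i^{-1}\sigma_gc_i)(zh)$. This weight vanishes unless $g\in O$ and $zh\in\supp c$. Its mass is $\sum_iI_H(c_iw_i^{-1}I_Gc_i)(z)$, which tends uniformly to $I_Hc(z)$ as $\delta\to0$, by Dini's theorem.

Given finitely many $m$ and $n$, first choose $c$ with $I_Hc=1$ on a compact neighborhood of their supports. For $z$ in that neighborhood, the relevant $h$ lie in a compact set. Then take $O$ small, $a$ far out, and $\delta$ small. We obtain $e*m\to m$ and $n*e\to n$. Since $\|e\|\le1$ and $\cM*\cN$ has dense span, these $e$ form a two-sided approximate identity of the required kind. With the mirror construction, they also show that all four module actions are nondegenerate.
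\end{proof}

\section{The exponents one and two}

For $a,b\in B_X$ and $f\in\cB$ write $(afb)(g)=af(g)\sigma_g(b)$. Then $K_{afb}(s,t)=\sigma_s(a)K_f(s,t)\sigma_t(b)$.

\begin{prop}\label{prop:compare}
Let $p\in\{1,2\}$. There is an absolute constant $C$ such that
\[
 \|afbb'\|_{\red}\le C\,\|a\|\,\|f\|_{\red}^{\fib}\,\|b\|\,\|b'\|\qquad(f\in\cB,\ a,b,b'\in B_X).
\]
\end{prop}

\begin{proof}[Proof for $p=2$]
We adapt the Day--Dixmier averaging argument. Let $\pi$ be a contractive representation of $B_X$ on a Hilbert space $E$. Let $\mathfrak m$ be an invariant mean on the abelian group $C(X,\mathbb T)$. Let $E'$ be the Hausdorff completion of the algebraic tensor product $B_X\odot E$ for the Hilbertian seminorm
\[
 \Bigl\|\sum_jd_j\otimes\xi_j\Bigr\|^2=\mathfrak m\Bigl(u\mapsto\Bigl\|\sum_j\pi(ud_j)\xi_j\Bigr\|^2\Bigr).
\]
Left multiplication on the first factor defines a contractive representation $\pi'$ of $B_X$ on $E'$. It is nondegenerate because $B_X$ is. The group $C(X,\mathbb T)$ acts unitarily on $E'$ and spans $C_b(X)$. Hence $C_b(X)$ acts by a $*$-representation, and $\pi'$ is fibered.

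Put $R_b\xi=b\otimes\xi$ and $L_a(d\otimes\xi)=\pi(ad)\xi$. Then $\|R_b\|\le\|b\|$. Also $\|L_a\|\le\|a\|$, since $\pi(ad)=\pi(\bar ua)\pi(ud)$ for every $u$. As $\pi(adb)=L_a\pi'(d)R_b$, we have
\[
 \pi(K_{afb}(s,t))=L_{\sigma_sa}\,\pi'(K_f(s,t))\,R_{\sigma_tb}.
\]
Thus $\|\Lambda_\pi(afb)\|\le\|a\|\,\|\Lambda_{\pi'}(f)\|\,\|b\|$. Now replace $b$ by $bb'$.
\end{proof}

For $p=1$ we first extract a representation of $A$ from one of $B_X$.

\begin{lem}\label{lem:section}
Let $\pi$ be a nondegenerate contractive representation of $B_X$ on an $L^1$-space $E$. There are a totally disconnected locally compact Hausdorff space $\Omega$, a continuous map $\zeta:\Omega\to Z$, and a contractive representation $\pi'$ of $C_b(\Omega,A)$ on $E$, nondegenerate on $C_0(\Omega,A)$, such that $\pi'(d\circ\zeta)=\pi(d)$ for $d\in B_X$.
\end{lem}

\begin{proof}
Every bounded operator from $C_0(X)$ into a weakly sequentially complete space, such as $E$, is weakly compact \cite[Theorem~VI.7.6]{DS}. So $\varphi\mapsto\pi(\varphi d)\xi$ extends to a weak$^*$-to-weak continuous map $\theta\mapsto\pi(\theta,d)\xi$ from $C_0(X)^{**}$ into $E$. Passing to limits one variable at a time gives
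\[
 \pi(\theta,d)\pi(\theta',d')=\pi(\theta\theta',dd'),\quad\pi(\theta\varphi,d)=\pi(\theta,\varphi d),\quad\pi(1,d)=\pi(d),
\]
where $\varphi\in C_0(X)$.

The spectrum of the von Neumann algebra $C_0(X)^{**}$ is extremally disconnected. The characters that do not vanish on $C_0(X)$ form a dense open subset, with a continuous map $\kappa$ to $X$. Let $\Omega$ be the union of a maximal disjoint family of compact open subsets of that set. Then $1_V\to1$ weak$^*$ as $V$ increases through the compact open subsets of $\Omega$.

By Gleason's theorem \cite{Gleason}, a continuous map from a compact extremally disconnected space lifts through any continuous surjection of compact Hausdorff spaces. Every compact subset of $X$ is the image of a compact subset of $Z$. Lifting on each member of the family, we get a continuous $\zeta:\Omega\to Z$ with $\zeta(\omega)H=\kappa(\omega)$.

We claim that, for compact open $V_j\subseteq\Omega$ and $d_j\in B_X$,
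\[
 \Bigl\|\sum_j\pi(1_{V_j},d_j)\Bigr\|\le\Bigl\|\sum_j1_{V_j}\,(d_j\circ\zeta)\Bigr\|_\infty .
\]
We may assume that the $V_j$ are disjoint and that the right side is less than $1$. Multiplying $d_j$ by a suitable function in $C_c(X)$ equal to $1$ on $\kappa(V_j)$ changes neither side, so we may also assume $\|d_j\|\le1$. By Kaplansky's density theorem there are nets $\psi_j\in C_0(X)$ with $0\le\psi_j\le1$ and $\psi_j\to1_{V_j}$ strongly. The functions $\varphi_j=\psi_j\prod_{i<j}(1-\psi_i)$ are nonnegative, have sum at most $1$, and also converge to $1_{V_j}$. Hence $\sum\pi(1_{V_j},d_j)$ is a weak operator limit of the contractions $\pi(\sum\varphi_jd_j)$. This proves the claim.

By Lemma~\ref{lem:induced}(1), the functions $1_V(d\circ\zeta)$ span a dense subalgebra of $C_0(\Omega,A)$. So the claim gives a contractive representation $\pi'$ of $C_0(\Omega,A)$. It is nondegenerate because $\pi(1_V,d)\xi\to\pi(d)\xi$ weakly. Consequently $\pi'(1_VF)$ converges strongly for every $F\in C_b(\Omega,A)$, and the limit is the required extension.
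\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare} for $p=1$]
Take $\pi$ and $\pi'$ as in Lemma~\ref{lem:section}. The restriction $\pi_A$ of $\pi'$ to the constant functions is nondegenerate, since $A\,C_0(\Omega,A)$ has dense span in $C_0(\Omega,A)$. For $z\in Z$, the representation $\pi_z(d)=\pi_A(d(z))$ of $B_X$ is therefore fibered, with $C_0(X)$ acting by scalars.

Let $V_1,\dots,V_r\subseteq\Omega$ be disjoint compact open sets. Put $P_i=\pi'(1_{V_i}(b\circ\zeta))$ and $P_i'=\pi'(1_{V_i}(b'\circ\zeta))$. We claim that
\begin{equation}\label{eq:LP}
 \sum_i\|P_iP_i'\xi\|\le C\,\|b\|\,\|b'\|\,\|\xi\|\qquad(\xi\in E).
\end{equation}
We follow the argument of Lindenstrauss and Pe\l czy\'nski \cite{LP} for unconditional bases of $\ell^1$. For $\eta_i\in E$ and $T:E\to\ell^2$, the theorems of Orlicz and Grothendieck (see \cite{LP}) give absolute constants with
\begin{align*}
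 \Bigl(\sum\|\eta_i\|^2\Bigr)^{1/2}&\le C_1\max_{|\epsilon_i|=1}\Bigl\|\sum\epsilon_i\eta_i\Bigr\|,\\
 \sum\|T\eta_i\|&\le C_2\|T\|\max_{|\epsilon_i|=1}\Bigl\|\sum\epsilon_i\eta_i\Bigr\|.
\end{align*}
Choose unit functionals $\xi_i'$ norming $P_iP_i'\xi$, and put $T\eta=(\langle P_i\eta,\xi_i'\rangle)_i$. Since $\|\sum\epsilon_iP_i\|\le\|b\|$, the first inequality gives $\|T\|\le C_1\|b\|$. Since $\|P_iP_i'\xi\|\le\|TP_i'\xi\|$, the second gives \eqref{eq:LP}.

Fix $t\in G$ and put $F(s)=K_f(s,t)$, so that $F\in C_c(G,B_X)$. Let $V\subseteq\Omega$ be compact open, and let $\varepsilon>0$. Partition $V$ into compact open sets $V_i$, with points $z_i\in\zeta(V_i)$, such that
\[
 \|F(s)(\zeta(\omega))-F(s)(z_i)\|\le\varepsilon\qquad(s\in G,\ \omega\in V_i).
\]
The vectors $\eta_i=P_iP_i'\xi$ sum to $\eta_V=\pi'(1_V(bb'\circ\zeta))\xi$, and
\[
 \|\pi(F(s))\eta_i-\pi_{z_i}(F(s))\eta_i\|=\bigl\|\pi'\bigl(1_{V_i}(F(s)\circ\zeta-F(s)(z_i))\bigr)\eta_i\bigr\|\le\varepsilon\|\eta_i\|.
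\]
By \eqref{eq:one} for the $\pi_{z_i}$ and by \eqref{eq:LP},
\[
 \int_G\|\pi(F(s))\eta_V\|\,ds\le C\bigl(\|f\|_{\red}^{\fib}+\varepsilon\,|\supp F|\bigr)\|b\|\,\|b'\|\,\|\xi\|,
\]
where $|\supp F|$ denotes Haar measure. Let $\varepsilon\to0$, and then let $V$ increase, so that $\eta_V\to\pi(bb')\xi$. Apply the resulting estimate with $\sigma_tb$ and $\sigma_tb'$ in place of $b$ and $b'$. Formula \eqref{eq:one} for $\pi$ then gives the proposition.
\end{proof}

\begin{proof}[Proof of Theorem A(2)]
By Lemma~\ref{lem:one} it suffices to prove \eqref{R}. Put
\begin{align*}
 \cM_0&=\{ambb':a\in B_X,\ m\in\cM,\ b,b'\in B_Y\},\\
 \cN_0&=\{anbb':a\in B_Y,\ n\in\cN,\ b,b'\in B_X\}.
\end{align*}
Both sets have dense span, by the proof of Lemma~\ref{lem:induced}(2). For $a,b,b'\in B_X$ we have $(am)*k*(nbb')=a(m*k*n)bb'$. Proposition~\ref{prop:compare} and the fibered case of \eqref{eq:transfer} give
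\[
 \|(am)*k*(nbb')\|_{\red}\le C\|a\|w(m)\cdot\|k\|_{\red}^{\fib}\cdot w(n)\|b\|\,\|b'\|.
\]
Fix a factorization of each element of $\cM_0$ and $\cN_0$. Since $\|k\|_{\red}^{\fib}\le\|k\|_{\red}$, this estimate and its mirror image verify \eqref{eq:transfer} for the ordinary reduced seminorms. Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Failure of symmetric imprimitivity}

\subsection{The coefficient algebra and a corner obstruction}

Let $P$ be an idempotent of norm $\gamma>1$ on the two-dimensional space $\ell^p_2$. Let $A_\gamma$ be the algebra of null sequences $a=(a_0,a_1,\dots)$, with the equivalent norm
\[
 \|a\|=\sup_{j\ge1}\|a_0P+a_j(1-P)\|.
\]
The corresponding block diagonal representation on $\ell^p(\mathbb N,\ell^p_2)\cong\ell^p$ is isometric and nondegenerate. The sequences $(1,\dots,1,0,\dots)$ form an approximate identity of norm $\gamma$. Put $\mathbf 1_0=(1,0,0,\dots)$.

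From now on $A=A_\gamma$ and the actions on $A$ are trivial, so that $B_X=C_0(X,A_\gamma)$ and $B_Y=C_0(Y,A_\gamma)$. Letting $j\to\infty$ shows that $|a_0|\le\|a\|/\gamma$. Hence every nondegenerate homomorphism $\rho:C_0(X)\to B(E)$ of norm at most $\gamma$ gives a nondegenerate \emph{contractive} representation
\begin{equation}\label{eq:exotic}
 \pi_\rho(d)=\rho(d_0)\qquad(d\in B_X),
\end{equation}
where $d_0$ is the zeroth coordinate of $d$.

\begin{lem}\label{lem:corner}
Suppose that $\fB\sim_M\fC$. Let $e\in\fB$ be an idempotent, and put $D=e\fB e$. Then $D\cong e'M_r(\fC)e'$ for some $r$ and some idempotent $e'$. If $\fC$ and $D$ are commutative, then $D$ is a quotient of the unitization $\fC^+$.
\end{lem}

\begin{proof}
The span of $e\mathfrak M\mathfrak Ne$ is a dense ideal in the unital Banach algebra $D$. So $e=\sum_{i\le r}x_iy_i$ with $x_i\in e\mathfrak M$ and $y_i\in\mathfrak Ne$. Put $e'=(y_ix_j)_{i,j}$. The map $d\mapsto(y_idx_j)_{i,j}$ is a bounded isomorphism onto $e'M_r(\fC)e'$, with inverse $(c_{ij})\mapsto\sum x_ic_{ij}y_j$.

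Thus $D$ is the endomorphism ring of the finitely generated projective module $e'(\fC^+)^r$. In the commutative case, each localization of this module is free and has a commutative endomorphism ring, so its rank is at most one. The bounded homomorphism $c\mapsto ce'$ from $\fC^+$ to $D$ is therefore surjective after every localization, and hence surjective.
\end{proof}

\subsection{Exponents other than one and two}

We use the following standard facts about amenable Banach algebras \cite[Chapter~2]{Runde}. Amenability is equivalent to the existence of a bounded approximate diagonal. Commutative $C^*$-algebras and $\ell^1$-algebras of abelian groups are amenable. Amenability passes to projective tensor products, to unitizations, and along bounded homomorphisms with dense range. The estimate below was suggested by the relation between bounded $C(K)$-representations and $R$-boundedness in \cite{KLM}.

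\begin{proof}[Proof of Theorem B(1)]
\emph{The actions.} Let $H=\bigoplus_{n\in\mathbb N}\mathbb Z/2$, with basis $(t_n)$ and coordinates $h_n$. Let $G=H\times H$, and let $Y=\mathbb N\cup\{\infty\}$ be the one-point compactification. Define endomorphisms of $H$ by $\theta_n(h)=h_nt_n$ and $\theta_\infty=0$. For each $h$, the map $y\mapsto\theta_y(h)$ is locally constant.

Let $G$ act on $Z=G\times Y$ by translation, and let $H$ act by
\[
 (g,y)h=\bigl(g+(h,\theta_y(h)),y\bigr).
\]
These actions commute and are free and proper. The quotient $G\backslash Z$ is $Y$, with trivial $H$-action. The map $((h,l),y)\mapsto(l+\theta_y(h),y)$ identifies $X$ with $H\times Y$, on which $G$ acts by
\[
 (h,l)(x,y)=(x+l+\theta_y(h),y).
\]

Let $\fB$ and $\fC$ be the crossed products by $G$ and $H$, full or reduced. The algebra $\fC$ is commutative. It is amenable, since $\ell^1(H)\widehat\otimes C(Y,A_\gamma)$ maps into it with dense range.

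\emph{The corner.} Let $e\in\cB$ be the idempotent supported at $0\in G$ with value $1_{\{0\}\times Y}\mathbf 1_0$. The element $(h,l)$ maps $(0,y)$ into $\{0\}\times Y$ exactly when $l=\theta_y(h)$, and then it fixes $(0,y)$. Thus $e\cB e$ is the algebra of functions $d\in C_c(H\times Y)$, with convolution in $h$ and pointwise multiplication in $y$. Here $d(h,y)\mathbf 1_0$ is the coefficient at $(h,\theta_y(h))$, evaluated at $(0,y)$. In particular $D=e\fB e$ is commutative. By Lemma~\ref{lem:corner}, it suffices to show that $D$ is not amenable.

For $d\in e\cB e$ and $n\in\mathbb N$ put
\[
 a_n(d)=\sum_{h_n=0}d(h,n),\qquad b_n(d)=\sum_{h_n=1}d(h,n).
\]
Then $a_n+b_n$ and $a_n-b_n$ are distinct characters. Define $2<r<\infty$ by $1/r=|1/p-1/2|$. We claim that, for large $\gamma$,
\begin{equation}\label{eq:ellr}
 \sup_n|a_n(d)|\le C\|d\|_{\red},\qquad\Bigl(\sum_n|b_n(d)|^r\Bigr)^{1/r}\le C\|d\|_{\red},
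\end{equation}
where $C$ depends only on $p$.

\emph{Proof of the estimate.} Index the Rademacher functions in $E=L^p[0,1]$ as $(\epsilon_x)_{x\in X}$; this is possible since $X$ is countable. By Khintchine's inequalities in $L^p$ and $L^q$, they are equivalent to the unit vector basis of $\ell^2$, and the orthogonal projection $Q$ onto their span is bounded on $E$. Fix $x_0\in X$ and put
\[
 \rho(\varphi)\xi=\sum_x\varphi(x)\langle\xi,\epsilon_x\rangle\epsilon_x+\varphi(x_0)(1-Q)\xi .
\]
This is a nondegenerate homomorphism on $C_0(X)$, bounded in terms of $p$. Assume $\gamma\ge\|\rho\|$. Then $\|\Lambda_{\pi_\rho}(d)\|\le\|d\|_{\red}$, by \eqref{eq:exotic}.

The vectors $\delta_s\otimes\epsilon_{s(0,n)}$, for $s\in G$ and $n\in\mathbb N$, span a copy of $\ell^p(G,\ell^2(\mathbb N))$ in $\ell^p(G,E)$. By \eqref{eq:regular}, this subspace is invariant under $d$, and
\[
 (d\xi)(s,n)=\sum_hd(h,n)\,\xi\bigl(s+(h,\theta_n(h)),n\bigr).
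\]
Choose a finite subgroup $F\subseteq H$ with $\supp d\subseteq F\times Y$, and restrict to vectors $\xi((h,l),n)=1_F(h)\eta(l,n)$. Writing $a_n,b_n$ for $a_n(d),b_n(d)$, we find that the operator
\[
 (T\eta)(l,n)=a_n\,\eta(l,n)+b_n\,\eta(l+t_n,n)
\]
on $\ell^p(H,\ell^2(\mathbb N))$ has norm at most $C\|d\|_{\red}$. Clearly $|a_n|\le\|T\|$. Testing $T$ on $\sum_nv_n\delta_{(0,n)}$ and on $\sum_nv_n\delta_{(t_n,n)}$ gives, respectively,
\[
 \|(b_nv_n)\|_p\le\|T\|\,\|v\|_2,\qquad\|(b_nv_n)\|_2\le\|T\|\,\|v\|_p .
\]
Use the first inequality if $p<2$ and the second if $p>2$. The converse of H\"older's inequality gives $\|(b_n)\|_r\le\|T\|$, which proves \eqref{eq:ellr}.

\emph{Nonamenability.} By \eqref{eq:ellr}, the characters $a_n\pm b_n$ extend to $D$, in the full and the reduced case alike. Suppose that $D$ has an approximate diagonal $(\Theta_\lambda)$ bounded by $M$. For characters $\chi$ and $\chi'$, the value $(\chi\otimes\chi')(\Theta_\lambda)$ tends to $1$ if $\chi=\chi'$ and to $0$ otherwise. Hence $(b_n\otimes b_n)(\Theta_\lambda)\to1/2$. By \eqref{eq:ellr} and H\"older's inequality, the bilinear form $\sum_{n\le N}b_n\otimes b_n$ has norm at most $C^2N^{1-2/r}$. So $N/2\le MC^2N^{1-2/r}$ for all $N$, which is impossible.
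\end{proof}

\subsection{Full crossed products at exponent two}

We use the classical nonunitarizable representation of a free group obtained from a derivation on its Cayley tree \cite{BF,Pisier}. We combine it with a nonamenable action whose Koopman representation is tempered, a phenomenon studied in \cite{AD}.

\begin{proof}[Proof of Theorem B(2)]
Let $H\subseteq SL_2(\mathbb Z)$ be a free subgroup of infinite rank, acting on $V=M_2(\mathbb R)$ by left multiplication. Put $Z=G=V\rtimes H$, with $G$ and $H$ acting by left and right translation. Then $G$ is unimodular, $Y$ is a point, and $X=V$ with the affine action. Write $\fB=F^2(G,C_0(V,A_\gamma))$ and $\fC=F^2(H,A_\gamma)$.

\emph{The algebra $\fC$ is isomorphic to a $C^*$-algebra.} Consider a covariant representation $(\pi,U)$ of $(H,A_\gamma)$. The images $P_j$ of the coordinate idempotents commute with $U$, and the finite sums $\sum\pm P_j$ are bounded in terms of $\gamma$. Averaging over signs shows that $\sum_j\|P_j\xi\|^2$ is equivalent to $\|\xi\|^2$, with constants depending only on $\gamma$. Hence
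\[
 \Bigl\|\sum_jP_jU(f_j)\Bigr\|\le C_\gamma\sup_j\|f_j\|_{C^*(H)}\qquad(f_j\in\mathbb CH).
\]
The coordinate characters of $A_\gamma$ give the reverse estimate for the full norm. So $\fC\cong c_0\otimes C^*(H)$. Idempotents in a $C^*$-algebra are similar to projections. By Lemma~\ref{lem:corner}, it thus suffices to find an idempotent $e\in\fB$ such that $D=e\fB e$ is not isomorphic to a $C^*$-algebra.

\emph{A nonsplit representation of $H$.} Let $\lambda$ be the left regular representation on $\ell^2(H)$. Define $S$ on finitely supported vectors by $S\delta_1=0$ and $S\delta_x=\delta_{x'}$, where $x'$ is the reduced word $x$ with its last letter removed. Thus $S$ moves each vertex of the Cayley tree toward $1$, while $\lambda_hS\lambda_h^{-1}$ moves it toward $h$. The two maps agree off the geodesic $[1,h]$ and are opposite shifts on it. So $\partial_h=S\lambda_h-\lambda_hS$ has norm at most $2$. For small $\varepsilon>0$,
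\[
 \varsigma(h)=\begin{pmatrix}\lambda_h&\varepsilon\partial_h\\0&\lambda_h\end{pmatrix}
\]
is a representation on $\mathcal K=\ell^2(H)\oplus\ell^2(H)$ bounded by $\gamma^{1/2}$. The vectors $(\delta_1,0)$ and $(0,\delta_1)$ form a cyclic set.

The invariant subspace $\mathcal K_0=\ell^2(H)\oplus0$ has no closed invariant complement. Indeed, such a complement would be a graph $\{(\varepsilon T\xi,\xi)\}$ with $T$ bounded, and $S-T$ would commute with $\lambda$ on finitely supported vectors. For each free generator $s$ this gives
\[
 1-\langle T\delta_s,\delta_1\rangle=-\langle T\delta_1,\delta_{s^{-1}}\rangle .
\]
Both inner products tend to zero as $s$ runs through the generators, a contradiction.

\emph{A covariant representation of $G$.} On $E=L^2(V,\mathcal K)$, let $\rho$ be the multiplication representation of $C_0(V)$, and put
\[
 (U_{(v,h)}\xi)(x)=\varsigma(h)\xi(h^{-1}(x-v)).
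\]
Take the Fourier transform for the pairing $\operatorname{tr}(w^Tx)$. Then $V$ acts by unimodular multipliers, and $h\in H$ sends $\widehat\xi(w)$ to $\varsigma(h)\widehat\xi(h^{-1}\cdot w)$, where $h\cdot w=(h^T)^{-1}w$. This action of $H$ preserves Lebesgue measure, and it is free and proper on the conull set $GL_2(\mathbb R)$. So there is a Borel map $\vartheta:GL_2(\mathbb R)\to H$ with $\vartheta(h\cdot w)=h\vartheta(w)$. Give $E$ the Hilbert space norm
\[
 \|\xi\|_\vartheta^2=\int\|\varsigma(\vartheta(w))^{-1}\widehat\xi(w)\|^2\,dw .
\]
Since $\vartheta(w)^{-1}h=\vartheta(h^{-1}\cdot w)^{-1}$, the representation $U$ is unitary for this norm. The new norm is within a factor $\gamma^{1/2}$ of the old one in each direction, so $\rho$ now has norm at most $\gamma$. By \eqref{eq:exotic}, $(\pi_\rho,U)$ is a covariant representation. Its integrated form $\Pi$ extends to $\fB$.

\emph{The corner.} Choose a real $\phi\in C_c(V)$ with $\|\phi\|_2=1$. For $h\in H$ define $f_h\in\cB$ by
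\[
 f_h(g)=1_{V\times\{h\}}(g)\,\phi\,\sigma_g(\phi)\,\mathbf 1_0 .
\]
From $\int_V\phi(h^{-1}(x-v))^2\,dv=1$ we get
\[
 f_h*f_{h'}=f_{hh'},\qquad\Pi(f_h)(\phi\otimes\xi)=\phi\otimes\varsigma(h)\xi .
\]
Thus $e=f_1$ is an idempotent, and $\Pi(e)$ has range $\phi\otimes\mathcal K$. Restricting to this range gives a bounded unital representation of $D=e\fB e$ on $\mathcal K$, in which $f_h$ acts as $\varsigma(h)$. It preserves $\mathcal K_0$, because $U$ and $\rho$ preserve $L^2(V,\mathcal K_0)$.

The amplification of this representation to $M_2(D)$ has a cyclic vector. By Haagerup's theorem \cite{Haagerup}, a bounded cyclic representation of a $C^*$-algebra on a Hilbert space is similar to a $*$-representation. If $D$ were isomorphic to a $C^*$-algebra, this would apply to $M_2(D)$, and hence to its corner $D$ acting on $\mathcal K$. Then $\mathcal K_0$ would have a closed invariant complement, which we have excluded.
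\end{proof}

\begin{rem}
If $p=2$ and $A$ is a $C^*$-algebra, the contractive representations of the induced algebras are $*$-representations. Theorem~A(1) then concerns the same crossed products as \cite{Raeburn,QS}. Taking $Z=G$, with $H$ a closed subgroup and $\alpha$ trivial, Theorem~A gives the $L^p$ form of Green's imprimitivity theorem,
\[
 F^p\bigl(G,\Ind_H^G(A,\beta),\sigma\bigr)\sim_MF^p(H,A,\beta),
\]
together with its reduced version. Theorem~B(2) shows that already in this special case the bound $1$ on the approximate identity cannot be replaced by any larger constant.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AD} C. Anantharaman-Delaroche, \emph{On spectral characterizations of amenability}, Israel J. Math. \textbf{137} (2003), 1--33.

\bibitem{BKM} K. Bardadyn, B. Kwa\'sniewski and A. McKee, \emph{Banach algebras associated to twisted \'etale groupoids: inverse semigroup disintegration and representations on $L^p$-spaces}, arXiv:2303.09997.

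\bibitem{BL} S. J. Bernau and H. E. Lacey, \emph{The range of a contractive projection on an $L_p$-space}, Pacific J. Math. \textbf{53} (1974), 21--41.

\bibitem{BF} M. Bo\.zejko and G. Fendler, \emph{Herz--Schur multipliers and uniformly bounded representations of discrete groups}, Arch. Math. \textbf{57} (1991), 290--298.

\bibitem{Chung} Y. C. Chung, \emph{An $L^p$ version of Raeburn's symmetric imprimitivity theorem}, arXiv:2610.36677.

\bibitem{CDW} Y. C. Chung, A. Delf\'in and Z. Wang, \emph{Morita equivalence for $L^p$-operator algebras associated with \'etale groupoids}, arXiv:2609.39031.

\bibitem{CZ} Y. C. Chung and Z. Zhang, \emph{Morita equivalence for $SQ_p$ algebras}, arXiv:2612.25926.

\bibitem{DS} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part I}, Interscience, 1958.

\bibitem{Gleason} A. M. Gleason, \emph{Projective topological spaces}, Illinois J. Math. \textbf{2} (1958), 482--489.

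\bibitem{Haagerup} U. Haagerup, \emph{Solution of the similarity problem for cyclic representations of $C^*$-algebras}, Ann. of Math. \textbf{118} (1983), 215--240.

\bibitem{Heinrich} S. Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. \textbf{313} (1980), 72--104.

\bibitem{KLM} C. Kriegler and C. Le Merdy, \emph{Tensor extension properties of $C(K)$-representations and applications to unconditionality}, arXiv:0901.1025.

\bibitem{LP} J. Lindenstrauss and A. Pe\l czy\'nski, \emph{Absolutely summing operators in $\mathcal L_p$-spaces and their applications}, Studia Math. \textbf{29} (1968), 275--326.

\bibitem{Paravicini} W. Paravicini, \emph{Induction for Banach algebras, groupoids and $KK^{\mathrm{ban}}$}, J. K-Theory \textbf{4} (2009), 405--468.

\bibitem{Phillips} N. C. Phillips, \emph{Crossed products of $L^p$ operator algebras and the K-theory of Cuntz algebras on $L^p$ spaces}, arXiv:1309.6406.

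\bibitem{Pisier} G. Pisier, \emph{Similarity Problems and Completely Bounded Maps}, 2nd ed., Lecture Notes in Math. 1618, Springer, 2001.

\bibitem{QS} J. Quigg and J. Spielberg, \emph{Regularity and hyporegularity in $C^*$-dynamical systems}, Houston J. Math. \textbf{18} (1992), 139--152.

\bibitem{Raeburn} I. Raeburn, \emph{Induced $C^*$-algebras and a symmetric imprimitivity theorem}, Math. Ann. \textbf{280} (1988), 369--387.

\bibitem{Runde} V. Runde, \emph{Lectures on Amenability}, Lecture Notes in Math. 1774, Springer, 2002.

\bibitem{SW} A. Sims and D. P. Williams, \emph{Renault's equivalence theorem for reduced groupoid $C^*$-algebras}, J. Operator Theory \textbf{68} (2012), 223--239.

\bibitem{Tzafriri} L. Tzafriri, \emph{Remarks on contractive projections in $L_p$-spaces}, Israel J. Math. \textbf{7} (1969), 9--15.

\end{thebibliography}
\end{document}
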